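\documentclass[a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{block}[equation]{}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newtheorem{nota}[equation]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tr}{\mathcal{T}}

\title{The topological dynamics of a plane polynomial automorphism determines its polydegree}
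\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polynomial automorphism of $\C^2$ with positive entropy is conjugate to a composition of H\'enon maps, and the product of their degrees is a topological invariant. We prove that the cyclic sequence of these degrees is itself a topological invariant, and that it classifies such maps up to topological conjugacy near infinity. The sequence is read from a graph manifold associated with the orbits which avoid a large compact set. We also show that the degree growth of any dominant polynomial self-map of $\C^2$ is a topological invariant. This fails in $\C^3$.
\end{abstract}

\tableofcontents

\section{Introduction}

\begin{block}
A (generalized) \emph{H\'enon map} is an automorphism of $\C^2$ of the form $H(x,y)=(y,p(y)-ax)$, where $a\neq0$ and $p$ is a polynomial of degree at least two. By a theorem of Friedland and Milnor \cite{FM}, a polynomial automorphism of $\C^2$ either has iterates of bounded degree, or is polynomially conjugate to a composition $H_m\circ\cdots\circ H_1$ of H\'enon maps. In the second case it is called \emph{loxodromic}. The sequence $(d_1,\ldots,d_m)$ of degrees of the factors is its \emph{polydegree}, or multidegree. It is well defined up to cyclic permutation, and it labels the connected families into which these normal forms fall.

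The product $d=d_1\cdots d_m$ is invariant under topological conjugacy, since it counts fixed points \cite{FM} and the entropy is $\log d$ \cite{Smi}. This leaves the question of whether the topological dynamics also sees the factors. The bounded orbits alone do not: every polydegree is realized by a horseshoe, which acts on its bounded orbits as the full shift on $d$ symbols.

Milnor conjectured that the factors leave a trace at infinity, and Hubbard, Papadopol and Veselov \cite{HPV} confirmed this. Extending work of Hubbard and Oberste-Vorth \cite{HO}, they used an infinite sequence of blow-ups to compactify $\C^2$ by a 3-sphere containing two invariant solenoids, and they showed that the embedding of the solenoids depends on the polydegree. This does not answer the question, because a conjugacy on $\C^2$ need not extend to the sphere. In fact, the dynamics on the sphere remembers the argument of the Jacobian \cite{HPV}, whereas hyperbolic H\'enon maps are structurally stable on $\C^2$ \cite{BJ}. For holomorphic conjugacies the answer is known, as Cantat and Dujardin \cite{CD} proved that they are polynomial. For homeomorphisms, to our knowledge, the question has remained open even for the polydegrees $(4)$ and $(2,2)$.

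We show that the polydegree is a topological invariant, and that it is the only one which can be seen near infinity.
\end{block}

\begin{thmA}\label{thm:A}
Two loxodromic polynomial automorphisms of $\C^2$ are topologically conjugate near infinity if and only if their polydegrees agree up to cyclic permutation. In particular, the cyclic polydegree is invariant under conjugation by homeomorphisms of $\C^2$.
\end{thmA}

\begin{rem}
\emph{Near infinity} refers to the germs at the fixed point $\infty$ of $S^4=\C^2\cup\{\infty\}$. No regularity or orientation condition is imposed on the conjugacy.

The polydegree is recovered as follows. Remove from $\C^2$ every orbit which meets a compact set $K$. As $K$ grows, the fundamental groups of the remaining sets define the group of an infinite graph manifold. Its Seifert pieces lie along a line, their exceptional fibers have orders $d_1,\ldots,d_m$ repeated periodically, and the automorphism shifts the line by $m$ steps. The pieces are those found in \cite{HPV}, but here they are obtained without a compactification. Reading discrete data from the canonical decomposition of a graph manifold goes back to Waldhausen \cite{Wal}, and was applied to surface singularities by Neumann \cite{Neu} and to line arrangements by Jiang and Yau \cite{JY}.

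The same invariant decides which of these germs have roots and which are reversible, see Theorem~\ref{thm:main}. For instance, a single H\'enon map is not the $k$-th iterate of a continuous self-map of $\C^2$ for any $k\geq2$. Holomorphic roots were studied by Buzzard and Forn{\ae}ss \cite{BF}.
\end{rem}

\begin{block}
A dominant polynomial map $f\colon\C^2\to\C^2$ which is not invertible has no polydegree. Its basic discrete invariants are the topological degree $\lambda_2(f)$ and the growth of the sequence $\deg f^n$, whose exponential rate is the \emph{dynamical degree} $\lambda_1(f)=\lim(\deg f^n)^{1/n}$, see \cite{FJ}. The growth is a birational invariant. The entropy argument for automorphisms does not show that it is a topological one, since the entropy is $\log\lambda_2$ as soon as $\lambda_2>\lambda_1$ \cite{Gue}. Our second result covers all dominant maps.
\end{block}

\begin{thmA}\label{thm:B}
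If two dominant polynomial self-maps $f,g$ of $\C^2$ are conjugate by a homeomorphism of $\C^2$, then there is a constant $C$ such that
\[
 C^{-1}\deg f^n\leq\deg g^n\leq C\deg f^n\qquad\text{for all }n\geq1.
\]
In particular, $\lambda_1(f)=\lambda_1(g)$.
\end{thmA}

\begin{block}
Section~\ref{s:prelim} fixes coordinates adapted to a composition of H\'enon maps and introduces one \emph{standard map} for each polydegree. Section~\ref{s:main} attaches a labelled graph to a group and states a more precise form of Theorem~\ref{thm:A}. In Section~\ref{s:deform} we conjugate any composition to a standard map outside a compact set. The graph manifold of a standard map is described in Section~\ref{s:graph}, and in Section~\ref{s:recover} we recover the polydegree from its fundamental group. The last three sections prove Theorem~\ref{thm:B}. Section~\ref{s:curves} studies the algebraic curves which a conjugacy sends to algebraic curves, and divides conjugacies into \emph{exceptional} and \emph{non-exceptional} ones. These are treated in Sections~\ref{s:exc} and~\ref{s:nonexc}. Example~\ref{ex:three} shows that Theorem~\ref{thm:B} is false in dimension three.
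\end{block}

\begin{nota}
For sequences of positive numbers, $s_n\asymp t_n$ means that $s_n/t_n$ is bounded away from $0$ and $\infty$. Fundamental groups are written without base points, so induced homomorphisms are defined up to conjugation.
\end{nota}

\section{Preliminaries on H\'enon maps}\label{s:prelim}

\begin{block}
Let $f=H_m\circ\cdots\circ H_1$, with $H_n(x,y)=(y,p_n(y)-a_nx)$, have polydegree $\bd=(d_1,\ldots,d_m)$. We extend $H_n,p_n,a_n,d_n$ to all $n\in\Z$ with period $m$. Define polynomials $x_n$ on $\C^2$ by $x_0=x$, $x_1=y$ and
\begin{equation}\label{eq:rec}
 x_{n+1}+a_nx_{n-1}=p_n(x_n),\qquad n\in\Z.
\end{equation}
Then $(x_n,x_{n+1})=H_n(x_{n-1},x_n)$. Hence every pair $(x_n,x_{n+1})$ is a global coordinate system, $f=(x_m,x_{m+1})$, and by periodicity
\begin{equation}\label{eq:shift}
 x_n\circ f=x_{n+m}.
\end{equation}
\end{block}

\begin{block}
Denote by $\Hi$ the group of germs at $\infty$ of local homeomorphisms of $S^4$ which fix $\infty$. Every homeomorphism of $\C^2$ has a germ in $\Hi$. Two homeomorphisms are \emph{conjugate near infinity} if their germs are conjugate in $\Hi$. This differs from the notion in \cite{Bac}, which concerns the holomorphic germ at a single point of the line at infinity.
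\end{block}

\begin{defi}
The \emph{standard map} $f_\bd$ of polydegree $\bd$ is the composition with $a_n=1$ and $p_n(w)=w^{d_n}$ for all $n$.
\end{defi}

\section{Labelled graphs and main theorem}\label{s:main}

\begin{block}\label{block:pieces}
Let $G$ be a group. A \emph{piece} of $G$ is a non-abelian subgroup which is the centralizer of some element other than $1$. Two distinct pieces are \emph{adjacent} if their intersection contains a copy of $\Z^2$. The \emph{label} of a piece is the supremum of the orders of the torsion elements in its quotient by its center.

We denote by $\Gamma(G)$ the labelled graph whose vertices are the conjugacy classes of pieces, two classes being joined if they have adjacent representatives. An isomorphism of groups induces an isomorphism of labelled graphs, compatibly with composition, and inner automorphisms induce the identity.
\end{block}

\begin{block}
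The graphs which occur below are lines. Given a polydegree $\bd$, let $L_\bd$ be the graph with vertex set $\Z$ in which $n$ is joined to $n+1$ and has label $d_n$:
\[
\xymatrix@R=0pt{
 & d_m & d_1 & d_2 & & d_m & d_1 & \\
 \cdots\ar@{-}[r] & \bullet\ar@{-}[r] & \bullet\ar@{-}[r] & \bullet\ar@{-}[r] & \cdots\ar@{-}[r] & \bullet\ar@{-}[r] & \bullet\ar@{-}[r] & \cdots
}
\]
\end{block}

Since every loxodromic automorphism is polynomially conjugate to a composition of H\'enon maps, Theorem~\ref{thm:A} is contained in the next statement. We deduce it here from two lemmas, which are proved in Sections~\ref{s:deform}--\ref{s:recover}.

\begin{thm}\label{thm:main}
Let $f$ and $g$ be compositions of H\'enon maps, with polydegrees $\bd=(d_1,\ldots,d_m)$ and $\be=(e_1,\ldots,e_l)$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:conj} The maps $f$ and $g$ are conjugate near infinity if and only if $\be$ is a cyclic permutation of $\bd$. In this case, there is a $C^\infty$ diffeomorphism $h$ of $\C^2$ with $h\circ f=g\circ h$ outside a compact set.
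\item\label{it:root} The germ of $f$ has a $k$-th root in $\Hi$ if and only if $k$ divides $m$ and $d_{n+m/k}=d_n$ for all $n$.
\item\label{it:rev} The maps $f$ and $f^{-1}$ are conjugate near infinity if and only if $(d_m,\ldots,d_1)$ is a cyclic permutation of $\bd$.
\end{enumerate}
\end{thm}

\begin{proof}
Conjugating $f$ by $H_1$ permutes its factors cyclically. Thus Lemma~\ref{lem:deform} provides the diffeomorphism in \ref{it:conj} whenever $\be$ is a cyclic permutation of $\bd$. By the same lemma, we may assume from now on that $f=f_\bd$ and $g=f_\be$.

Suppose that $h\in\Hi$ satisfies $h\circ f=g\circ h$. Lemma~\ref{lem:functor} gives an isomorphism $h_\#\colon L_\bd\to L_\be$ with
\[
 h_\#(n-m)=h_\#(n)-l.
\]
An isomorphism of lines has the form $n\mapsto\pm n+s$. As $m$ and $l$ are positive, the sign is $+$ and $m=l$. The labels are preserved, so $e_{n+s}=d_n$, which proves \ref{it:conj}.

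If $\varphi\in\Hi$ and $\varphi^k=f$, then $\varphi$ commutes with $f$. By the above, $\varphi_\#$ is a label-preserving translation. Its $k$-th power is $n\mapsto n-m$, which gives the condition in \ref{it:root}. Conversely, under that condition $f_\bd$ is the $k$-th iterate of the standard map of polydegree $(d_1,\ldots,d_{m/k})$.

Finally, the involution $(x,y)\mapsto(y,x)$ conjugates each factor of $f_\bd$ to its inverse. It therefore conjugates $f_\bd^{-1}$ to the standard map of polydegree $(d_m,\ldots,d_1)$, and \ref{it:rev} follows from \ref{it:conj}.
\end{proof}

\section{Deformation to a standard map}\label{s:deform}

The bounded orbits bifurcate as the coefficients of a composition vary. We show here that no bifurcation takes place near infinity.

\begin{lem}\label{lem:deform}
If $f_0$ and $f_1$ are compositions of H\'enon maps with the same polydegree, then there is a $C^\infty$ diffeomorphism $h$ of $\C^2$ such that $h\circ f_0=f_1\circ h$ outside a compact set.
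\end{lem}

\begin{block}
The coefficients of a composition of given polydegree range over a product of copies of $\C$ and $\C^*$. We can therefore join $f_0$ to $f_1$ by a smooth path $f_t$ of such compositions. Set
\[
 X=\C^2\times[0,1],\qquad F(z,t)=(f_t(z),t).
\]
The $x_n$ are now smooth functions on $X$, and each triple $(x_n,x_{n+1},t)$ is a global coordinate system. Let $\xi_n$ be the vector field $\partial/\partial t$ of this system, and let
\[
 \rho_n=\left(1+|x_n|^2+|x_{n+1}|^2\right)^{1/2}.
\]
The function $\rho_n$ is proper on $X$, and $\xi_n\rho_n=0$. By \eqref{eq:shift}, we have $\rho_n\circ F=\rho_{n+m}$ and $F_*\xi_{n+m}=\xi_n$.
\end{block}

\begin{lem}\label{lem:est}
There are constants $R\geq1$ and $C$ such that, for all $n$:
\begin{enumerate}[label=(\alph*)]
\item\label{it:convex} $\max(\rho_{n-1},\rho_{n+1})\geq4\rho_n$ at every point where $\rho_n\geq R$;
\item\label{it:deriv} $|\xi_{n-1}\rho_n|$ and $|\xi_n\rho_{n-1}|$ are at most $C(\rho_{n-1}+\rho_n)$.
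\end{enumerate}
\end{lem}

\begin{proof}
All estimates are uniform in $n$ and $t$, by periodicity and compactness. If $|x_{n+1}|\geq|x_n|$, then
\[
 \rho_{n+1}\geq|x_{n+2}|\geq|p_{n+1}(x_{n+1})|-|a_{n+1}|\,|x_{n+1}|.
\]
If $|x_n|\geq|x_{n+1}|$, then $\rho_{n-1}\geq|x_{n-1}|\geq(|p_n(x_n)|-|x_n|)/|a_n|$. In both cases the lower bound grows at least quadratically with $\rho_n$, which proves \ref{it:convex}.

Write a dot for the derivative of the coefficients with respect to $t$. Differentiating \eqref{eq:rec}, we find
\[
 \xi_{n-1}x_{n+1}=a_n\,\xi_nx_{n-1}=\dot p_n(x_n)-\dot a_nx_{n-1}.
\]
As $\deg\dot p_n\leq\deg p_n$, the quotient $|\dot p_n|/(1+|p_n|)$ is bounded. Also, $|p_n(x_n)|\leq|x_{n+1}|+|a_n|\,|x_{n-1}|$. Hence the displayed quantity is bounded by a constant times $\rho_{n-1}+\rho_n$. Since $|\xi_{n-1}\rho_n|\leq|\xi_{n-1}x_{n+1}|$ and $|\xi_n\rho_{n-1}|\leq|\xi_nx_{n-1}|$, this proves \ref{it:deriv}.
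\end{proof}

\begin{block}
We patch the fields $\xi_n$ together by moving the index in the direction in which $\rho_n$ decreases, until it stops decreasing or becomes small. Choose smooth functions $\beta,\chi\colon(0,\infty)\to[0,1]$ such that
\begin{itemize}
\item $\beta=0$ on $(0,R]$ and $\beta=1$ on $[2R,\infty)$,
\item $\chi=0$ on $(0,1/2]$ and $\chi=1$ on $[2,\infty)$,
\end{itemize}
and set
\[
 \sigma_n=\beta(\rho_{n-1})\,\chi(\rho_{n-1}/\rho_n),\qquad
 \tau_n=\beta(\rho_n)\left(1-\chi(\rho_{n-1}/\rho_n)\right).
\]
Then $\sigma_n+\tau_n\leq1$, with equality outside a compact set. If $\sigma_n>0$, then $\rho_{n-1}>R$ and $\rho_n<2\rho_{n-1}$. If $\tau_n>0$, then $\rho_n>R$ and $\rho_{n-1}<2\rho_n$. Thus Lemma~\ref{lem:est}\ref{it:convex} gives
\begin{equation}\label{eq:mono}
\begin{aligned}
 \sigma_n>0&\quad\Longrightarrow\quad\rho_{n-2}\geq4\rho_{n-1}\ \text{ and }\ \sigma_{n-1}=1,\\
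 \tau_n>0&\quad\Longrightarrow\quad\rho_{n+1}\geq4\rho_n\ \text{ and }\ \tau_{n+1}=1.
\end{aligned}
\end{equation}
For a sequence $A=(A_n)_{n\in\Z}$ of smooth functions or vector fields on $X$, define
\[
 [A]_k=A_k+\sum_{n>k}\sigma_n(A_n-A_{n-1})+\sum_{n\leq k}\tau_n(A_{n-1}-A_n).
\]
By \eqref{eq:mono}, the $n$-th term vanishes unless $\rho_k\geq4^{|n-k|-1}$. The sums are therefore locally finite and $[A]_k$ is smooth. Furthermore,
\begin{equation}\label{eq:diff}
 [A]_k-[A]_{k-1}=(1-\sigma_k-\tau_k)(A_k-A_{k-1})
\end{equation}
has compact support. We apply this construction to the fields $\xi_n$ and to the functions $u_n=|n|+\log\rho_n$, and set
\[
 \eta=[\xi]_0,\qquad \Phi=[u]_0.
\]
\end{block}

\begin{lem}\label{lem:lyap}
The sets $\{\Phi\leq c\}$ are compact, and $\eta\Phi$ is bounded on $X$.
\end{lem}

\begin{proof}
Fix a point of $X$, and consider the coefficients $\sigma_n$, $n\geq1$, and $\tau_n$, $n\leq0$, there. If one of these $\sigma_n$ is positive, then $\sigma_0=1$ by \eqref{eq:mono}. In that case $\tau_0=0$, and so all these $\tau_n$ vanish. Hence at most one of the two sums in $[A]_0$ contributes, and by \eqref{eq:mono} all its non-zero coefficients except the outermost one are equal to $1$. The sum telescopes, and for some $n$ we have at our point either
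\begin{enumerate}[label=(\arabic*)]
\item $\eta=\xi_n$ and $\Phi=u_n$, or
\item $\eta=(1-\theta)\xi_{n-1}+\theta\xi_n$ and $\Phi=(1-\theta)u_{n-1}+\theta u_n$, where $\theta$ is $\sigma_n$ or $1-\tau_n$, and $0<\theta<1$.
\end{enumerate}
It follows that the closed set $\{\Phi\leq c\}$ lies in the union of the compact sets $\{u_n\leq c\}$ with $|n|\leq c$.

To bound $\eta\Phi$, we may assume by continuity that $0<t<1$. A coefficient which equals $0$ or $1$ at our point has an extremum there, so its differential vanishes. The above expressions for $\Phi$ thus hold to first order. In case (1) we get $\eta\Phi=0$. In case (2), the condition $0<\theta<1$ and the bounds $\rho_{n-1},\rho_n\geq1$ force
\[
 \frac{1}{2R}\leq\frac{\rho_{n-1}}{\rho_n}\leq2R.
\]
This bounds $u_n-u_{n-1}$, and by Lemma~\ref{lem:est}\ref{it:deriv} it bounds $\eta u_{n-1}$ and $\eta u_n$. As a function of $\log\rho_{n-1}$ and $\log\rho_n$, the coefficient $\theta$ has bounded partial derivatives, so $\eta\theta$ is bounded as well. None of these bounds depends on $n$ or on the point, and
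\[
 \eta\Phi=(1-\theta)\,\eta u_{n-1}+\theta\,\eta u_n+(u_n-u_{n-1})\,\eta\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:deform}]
We have $\eta t=1$. By Lemma~\ref{lem:lyap}, each integral curve of $\eta$ stays in a compact set, and so it extends over all of $[0,1]$. The flow of $\eta$ therefore gives a diffeomorphism $(z,t)\mapsto(h_t(z),t)$ of $X$, with $h_0$ the identity.

By \eqref{eq:diff}, the fields $\eta$ and $[\xi]_m$ agree outside a compact set $B\subset X$. The points $z\in\C^2$ whose trajectory meets $B$ form a compact set. For any other $z$, the curve $t\mapsto(h_t(z),t)$ is an integral curve of $[\xi]_m$. Now $\sigma_n\circ F=\sigma_{n+m}$ and $\tau_n\circ F=\tau_{n+m}$, so that $F_*[\xi]_m=\eta$. Hence $t\mapsto(f_t(h_t(z)),t)$ is the integral curve of $\eta$ starting at $(f_0(z),0)$. At $t=1$ this reads $f_1(h_1(z))=h_1(f_0(z))$.
\end{proof}

\section{A graph manifold for standard maps}\label{s:graph}

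\begin{block}
Throughout this section $f=f_\bd$, so that $x_{n-1}+x_{n+1}=x_n^{d_n}$. Set $r_n=\max(|x_n|,|x_{n+1}|)$. For a parameter $R\geq12$, let
\[
 K_R=\bigcup_{n=0}^{m-1}\{r_n\leq R\},\qquad
 \Omega_R=\{z\in\C^2\mid r_n(z)>R\text{ for all }n\in\Z\}.
\]
The sets $K_R$ are compact, and every compact subset of $\C^2$ lies in one of them. By \eqref{eq:shift}, $\Omega_R$ is the set of points whose full orbit avoids $K_R$.
\end{block}

We use a version of the usual escape estimate for H\'enon maps, cf.\ \cite{FM,HO}.

\begin{lem}\label{lem:growth}
Consider a point at which $r_n>R$.
\begin{enumerate}[label=(\alph*)]
\item If $|x_n|\leq2|x_{n+1}|$, then $|x_{k+1}|\geq4|x_k|$ and $r_k>R$ for all $k>n$.
\item If $|x_{n+1}|\leq2|x_n|$, then $|x_k|\geq4|x_{k+1}|$ and $r_k>R$ for all $k<n$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (a) we have $|x_{n+1}|>R/2\geq6$, and so
\[
 |x_{n+2}|\geq|x_{n+1}|^2-2|x_{n+1}|\geq4|x_{n+1}|>R.
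\]
The hypothesis then holds for $n+1$, and we conclude by induction. Case (b) is symmetric.
\end{proof}

\begin{block}
We divide $\Omega_R$ according to the index at which $|x_n|$ is smallest. Define open subsets of $\C^2$ by
\begin{align*}
 W_n&=\{r_{n-1}>R,\ r_n>R,\ |x_n|<2|x_{n-1}|,\ |x_n|<2|x_{n+1}|\},\\
 T_n&=\{r_n>R,\ |x_n|<2|x_{n+1}|,\ |x_{n+1}|<2|x_n|\},\\
 Y_n&=\{x_{n-1}x_{n+1}\neq0\}.
\end{align*}
When $n$ is fixed, we abbreviate $(u,w,v)=(x_{n-1},x_n,x_{n+1})$ and $d=d_n$. This identifies $\C^2$ with the surface $u+v=w^d$, on which $\C^*$ acts by
\begin{equation}\label{eq:action}
 s\cdot(u,w,v)=(s^du,sw,s^dv).
\end{equation}
\end{block}

\begin{lem}\label{lem:cover}
The sets $W_n$ have union $\Omega_R$. They satisfy $W_n\cap W_{n+1}=T_n$, and $W_n\cap W_k=\emptyset$ if $|n-k|\geq2$. The inclusion $W_n\subset Y_n$ and the map $(x_n,x_{n+1})\colon T_n\to(\C^*)^2$ are homotopy equivalences.
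\end{lem}

\begin{proof}
At a point of $W_n$, part (a) of Lemma~\ref{lem:growth} applies with index $n$, and part (b) with index $n-1$. Hence $W_n\subset\Omega_R$. Part (a) also gives $|x_k|\geq4|x_{k-1}|$ for $k\geq n+2$, so the point is not in $W_k$. The conditions defining $T_n$ are among those defining $W_n\cap W_{n+1}$, and they imply the others by Lemma~\ref{lem:growth}.

Given a point of $\Omega_R$, let $S$ be the set of $n$ with $|x_n|\leq|x_{n+1}|$. By Lemma~\ref{lem:growth}, $n\in S$ implies $n+1\in S$. If $S=\Z$, the same lemma gives $r_k\to0$ as $k\to-\infty$, and if $S=\emptyset$ it gives $r_k\to0$ as $k\to+\infty$. Both contradict $r_k>R$. So $S$ has a least element $n$, and the point lies in $W_n$.

On $Y_n$, consider the positive continuous function
\[
 \varphi=\min\left(\frac{r_{n-1}}{R},\ \frac{r_n}{R},\ \frac{2|u|}{|w|},\ \frac{2|v|}{|w|}\right),
\]
the last two entries being $+\infty$ if $w=0$. Then $W_n=\{\varphi>1\}$. Since $d\geq2$, we have $\varphi(s\cdot z)\geq s\varphi(z)$ for real $s\geq1$. Thus $\varphi$ increases strictly from $0$ to $\infty$ along each orbit of $\R_{>0}$. The action identifies $Y_n$ with $\{\varphi=1\}\times(0,\infty)$, and $W_n$ with $\{\varphi=1\}\times(1,\infty)$.

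Lastly, $T_n$ is parametrized by the arguments of $x_n,x_{n+1}$ and by the pair $(r_n,|x_n/x_{n+1}|)\in(R,\infty)\times(1/2,2)$.
\end{proof}

\begin{block}
Set $G_n=\pi_1(W_n)$ and $E_n=\pi_1(T_n)$. We identify $E_n$ with $\Z^2$ by the winding numbers of $x_n$ and $x_{n+1}$. Denote by
\[
 \Delta_d=\langle b_-,b_+\mid(b_-b_+)^d=1\rangle\cong\Z*\Z/d
\]
the orbifold fundamental group of $\C^*$ with one cone point of order $d$, where $b_-$ and $b_+$ are loops around $0$ and $\infty$.
\end{block}

\begin{lem}\label{lem:seifert}
The center of $G_n$ is infinite cyclic, with a generator $c_n$, and $G_n/\langle c_n\rangle\cong\Delta_{d_n}$. The groups $E_{n-1}$ and $E_n$ inject into $G_n$, and their images are conjugate to the preimages of $\langle b_-\rangle$ and $\langle b_+\rangle$. In $E_n$ we have
\[
 c_n=(1,d_n),\qquad c_{n+1}=(d_{n+1},1).
\]
\end{lem}

\begin{proof}
The fibers of $u/v\colon Y_n\to\C^*$ are the orbits of \eqref{eq:action}. Indeed, the fiber over $q\neq-1$ is given by $w^d=(1+q)v$ and $u=qv$, so it is a free orbit parametrized by $w\in\C^*$. The fiber over $-1$ is the orbit $w=0$, whose stabilizer has order $d$. Hence $Y_n/\R_{>0}$ is a Seifert manifold over $\C^*$ with one exceptional fiber, of order $d$. The class $c_n$ of a regular circle orbit is central, and the quotient of $G_n$ by it is $\Delta_d$, see \cite[\S3]{Sco}. This class has infinite order, as $u$ winds $d$ times along it. It generates the center, since $\Delta_d$ has trivial center.

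The circle action preserves $T_{n-1}$ and $T_n$, and its orbits there are regular. By \eqref{eq:action}, they have class $(d,1)$ in $E_{n-1}$ and $(1,d)$ in $E_n$. A basis of $E_n$ is given by $c_n$ and the loop along which $w$ is fixed and $v$ turns once. On $T_n$ we have $|w^d/v|>|w|/2>3$, so along this loop $u/v=w^d/v-1$ traverses once a circle enclosing both $0$ and $-1$. Its image in $\Delta_d$ is therefore conjugate to $b_+^{\pm1}$, which has infinite order. This proves the claims for $E_n$. For $E_{n-1}$, exchange $u$ and $v$.
\end{proof}

\begin{block}\label{block:G}
By Lemmas~\ref{lem:cover} and~\ref{lem:seifert} and van Kampen's theorem, the set $\Omega_R$ is connected, and its fundamental group is the infinite amalgam
\begin{equation}\label{eq:amalgam}
 G_\bd=\cdots*_{E_{n-2}}G_{n-1}*_{E_{n-1}}G_n*_{E_n}G_{n+1}*_{E_{n+1}}\cdots.
\end{equation}
The spaces $Y_n$ and $(\C^*)^2$ in Lemma~\ref{lem:cover} do not depend on $R$. As a result, for $R'\geq R$ the inclusion $\Omega_{R'}\subset\Omega_R$ induces an isomorphism on each $G_n$ and each $E_n$, and so on $G_\bd$. We use these isomorphisms to identify the groups $\pi_1(\Omega_R)$ for all $R\geq12$.
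\end{block}

\section{Recovering the polydegree}\label{s:recover}

A conjugacy has no reason to respect the sets $W_n$, so we must recognize the decomposition \eqref{eq:amalgam} from the group alone. We do this by the description of centralizers which is familiar for Haken manifolds \cite{JS}. As $G_\bd$ is not finitely generated, we give the argument in full.

\begin{lem}\label{lem:pieces}
The pieces of $G_\bd$ are the conjugates of the groups $G_n$, and $n\mapsto G_n$ defines an isomorphism of labelled graphs $L_\bd\to\Gamma(G_\bd)$.
\end{lem}

\begin{proof}
Let $\Tr$ be the Bass--Serre tree of \eqref{eq:amalgam}, see \cite{Ser}. The group $G_\bd$ acts on it without inversions, and the quotient is a line. For a vertex $a$, denote by $G_a$ its stabilizer, which is a conjugate of some $G_n$, and by $Z_a\cong\Z$ the center of $G_a$.

The group $\Delta_d$ is the Fuchsian triangle group of type $(d,\infty,\infty)$, and $\langle b_-\rangle$, $\langle b_+\rangle$ are the stabilizers of representatives of its two orbits of cusps. A non-trivial element of $\Delta_d$ has cyclic centralizer and fixes at most one cusp. By Lemma~\ref{lem:seifert}, the edges at $a$ correspond equivariantly to the cusps of $G_a/Z_a$. Therefore:
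\begin{itemize}
\item The stabilizers of two distinct edges at $a$ intersect precisely in $Z_a$.
\item If $a,a'$ are neighbors, then $Z_a\cap Z_{a'}=1$. Indeed, $c_n$ and $c_{n+1}$ are linearly independent in $E_n$, because $d_nd_{n+1}\neq1$.
\end{itemize}
In particular, only the identity fixes a path of three edges.

Take $\gamma\neq1$ in $G_\bd$, and let $N$ be its centralizer. If $\gamma$ fixes no vertex, then $N$ acts by translations on the axis of $\gamma$. This action is faithful, so $N$ is cyclic. Otherwise, the fixed set of $\gamma$ is a subtree of diameter at most two, preserved by $N$, and there are three cases.
\begin{itemize}
\item The fixed set is a vertex $a$. Then $N\subset G_a$ and $\gamma\notin Z_a$. The image of $N$ in $G_a/Z_a$ is cyclic, and so $N$ is abelian.
\item The fixed set is an edge. Then $N$ lies in an edge group, and is abelian.
\item The fixed set consists of two or more edges at a vertex $a$. Then $N$ fixes $a$ and $\gamma\in Z_a$, so that $N=G_a$.
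\end{itemize}
The last case occurs for every non-trivial element of $Z_a$, and $G_a$ is non-abelian. The pieces are thus exactly the groups $G_a$.

If $a,a'$ are neighbors, then $G_a\cap G_{a'}\cong\Z^2$. If they are further apart, this intersection fixes two consecutive edges, and so is cyclic. Hence distinct vertices give distinct pieces, and adjacency of pieces is adjacency in $\Tr$. Passing to conjugacy classes, we find that $\Gamma(G_\bd)$ is the quotient line. The label of $G_n$ is $d_n$, the largest order of a torsion element of $\Z*\Z/d_n$.
\end{proof}

\begin{lem}\label{lem:functor}
Every $h\in\Hi$ with $h\circ f_\bd=f_\be\circ h$ induces an isomorphism of labelled graphs $h_\#\colon L_\bd\to L_\be$, compatibly with composition. For $\be=\bd$ and $h=f_\bd$, this isomorphism is $n\mapsto n-m$.
\end{lem}

\begin{proof}
Write $K'_{R'}$ and $\Omega'_{R'}$ for the sets associated with $f_\be$, and fix a representative of $h$. Given $R'$, choose $R$ so large that on $\C^2\setminus K_R$ the map $h$ is defined, takes values outside $K'_{R'}$, and satisfies the conjugacy relation. Then $h$ sends every full orbit avoiding $K_R$ to a full orbit avoiding $K'_{R'}$, that is,
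\[
 h(\Omega_R)\subset\Omega'_{R'}.
\]
This gives a homomorphism $G_\bd\to G_\be$. By \ref{block:G}, it is independent, up to conjugation, of $R$, $R'$ and the representative. It is compatible with composition, and the identity germ induces the identity. Applying the same construction to $h^{-1}$ shows that it is an isomorphism. We obtain $h_\#$ from \ref{block:pieces} and Lemma~\ref{lem:pieces}.

The map $f_\bd$ preserves $\Omega_R$, and it sends $W_n$ onto $W_{n-m}$ by \eqref{eq:shift}. This proves the last claim.
\end{proof}

\section{Algebraic curves and conjugacies}\label{s:curves}

\begin{block}
For the rest of the paper, $f$ and $g$ are dominant polynomial self-maps of $\C^2$, and $h$ is a homeomorphism of $\C^2$ with $h\circ f=g\circ h$. Let $\Pc$ be the set of irreducible polynomials $P$ such that $h(\{P=0\})$ is an algebraic curve.

A homeomorphism between algebraic curves maps irreducible components onto irreducible components. Indeed, after removing any finite set which contains the singular points, they are the closures of the connected components. In particular, for $P\in\Pc$ the curve $h(\{P=0\})$ has an irreducible equation $\tilde P$, unique up to a scalar.

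For irreducible polynomials $P$ and $Q$, we denote by $\langle P,Q\rangle$ the degree of $P$ as a meromorphic function on the compact Riemann surface of the curve $\{Q=0\}$. It is zero if and only if $P$ is constant on that curve.
\end{block}

\begin{lem}\label{lem:winding}
Let $P,Q\in\Pc$.
\begin{enumerate}[label=(\alph*)]
\item\label{it:factor} If $P\circ f^n=\prod_jQ_j^{k_j}$ is the decomposition into distinct irreducible factors, then $Q_j\in\Pc$, and $\tilde P\circ g^n=\prod_j\tilde Q_j^{k_j}$ up to a scalar.
\item\label{it:pairing} We have $\langle P,Q\rangle=\langle\tilde P,\tilde Q\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $[P]$ for the cohomology class which assigns to a loop the winding number of $P$ along it. By Alexander duality, the first integral cohomology group of the complement of an algebraic curve is freely generated by the classes of the equations of its components. In particular, $h^*[\tilde P]=\pm[P]$ on $\C^2\setminus\{P=0\}$.

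The map $h$ sends the curve $\{P\circ f^n=0\}$ onto $\{\tilde P\circ g^n=0\}$. Hence $Q_j\in\Pc$, and $\tilde P\circ g^n=\prod_j\tilde Q_j^{l_j}$ up to a scalar, for some $l_j>0$. From $h^*[\tilde P\circ g^n]=\pm[P\circ f^n]$ we get $l_j=\pm k_j$, which proves \ref{it:factor}.

In \ref{it:pairing}, both sides vanish if $P$ and $Q$ are proportional. Otherwise, remove from $\{Q=0\}$ its singular points, the zeros of $P$, and the preimages of the singular points of $\{\tilde Q=0\}$. What remains is a compact Riemann surface with finitely many punctures, and so is its image under $h$. The restriction of $h$ extends to a homeomorphism of the compact surfaces. It therefore sends a small loop around a puncture to a loop around the corresponding puncture, traversed once in one direction or the other. Comparing winding numbers, we see that the orders of $P$ and $\tilde P$ at corresponding punctures agree up to sign. The absolute values of these orders add up to $2\langle P,Q\rangle$ and $2\langle\tilde P,\tilde Q\rangle$.
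\end{proof}

\begin{lem}\label{lem:dep}
For irreducible polynomials $P,Q$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $P$ and $Q$ are algebraically dependent;
\item $\langle P,Q\rangle=\langle Q,P\rangle=0$;
\item $Q=aP+b$ for some $a\in\C^*$ and $b\in\C$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (a), and let $\Psi(P,Q)=0$ with $\Psi$ irreducible. Then $\Psi(\cdot,0)$ is not the zero polynomial, so $P$ takes finitely many values on $\{Q=0\}$ and is constant there. By symmetry we get (b). If (b) holds, then $P=c+AQ$ and $Q=c'+BP$, with constants $c,c'$ and non-zero polynomials $A,B$. Comparing degrees shows that $B$ is constant, which is (c). Clearly (c) implies (a).
\end{proof}

\begin{defi}
The conjugacy $h$ is \emph{exceptional} if $\Pc$ does not contain two algebraically independent polynomials.
\end{defi}

By Lemmas~\ref{lem:winding}\ref{it:pairing} and~\ref{lem:dep}, the conjugacy $h$ is exceptional if and only if $h^{-1}$ is. Theorem~\ref{thm:B} is the combination of Lemmas~\ref{lem:exc} and~\ref{lem:nonexc} below.

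\section{Exceptional conjugacies}\label{s:exc}

\begin{block}\label{block:facts}
We will use the following known results on a dominant polynomial map $f\colon\C^2\to\C^2$, with Jacobian determinant $Jf$.
\begin{enumerate}[label=(\alph*)]
\item\label{it:FM} If $f$ is an automorphism, then either $\deg f^n$ is bounded, or $f$ is loxodromic. In the second case $\deg f^n\asymp d^n$, where $d\geq2$ is the product of the entries of the polydegree, and $f^n$ has exactly $d^n$ fixed points counted with multiplicity \cite[\S\S2--3]{FM}.
\item\label{it:Jel} The set of points having no neighborhood over which $f$ is proper is empty or an algebraic curve \cite{Jel}.
\item\label{it:Kel} If $f$ is birational and $Jf$ is constant, then $f$ is an automorphism \cite{Kel}.
\item\label{it:DN} Suppose that $P\circ f=\phi\circ P$, where $P$ is a non-constant polynomial and $\phi$ is a polynomial of degree $k$ in one variable. Then $\lambda_1(f)=\max(k,\lambda_2(f)/k)$. This is a case of the product formula \cite[Theorem~1.1]{DN}.
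\item\label{it:FJ} We have $\lambda_2\leq\lambda_1^2$, and either $\deg f^n\asymp\lambda_1^n$ or $\deg f^n\asymp n\lambda_1^n$. In the second case, $f$ is polynomially conjugate to a map $(p(x),q(x,y))$ with $\deg p=\deg_yq=\lambda_1$. See \cite{BFJ} when $\lambda_2<\lambda_1^2$, and \cite[Theorem~C]{FJ} when $\lambda_2=\lambda_1^2$.
\end{enumerate}
\end{block}

\begin{lem}\label{lem:exc}
If $h$ is exceptional, then $\deg f^n\asymp\deg g^n$.
\end{lem}

\begin{proof}
Suppose first that $f$ is bijective, so that $f$ and $g$ are automorphisms. The multiplicity of an isolated fixed point is its fixed point index, which is invariant under topological conjugacy. By B\'ezout's theorem, the sum of these multiplicities for $f^n$ stays bounded if $\deg f^n$ does. The lemma now follows from \ref{block:facts}\ref{it:FM}.

From now on, neither map is bijective. The set $\{Jf=0\}$ consists of the points at which $f$ is not locally injective, so $h$ maps it onto $\{Jg=0\}$. Thus every irreducible factor of $Jf$ belongs to $\Pc$. In the same way, $h$ matches the sets described in \ref{block:facts}\ref{it:Jel} for $f$ and $g$. If the critical set and the non-properness set of $f$ were both empty, $f$ would be a covering of $\C^2$, hence bijective. We conclude that $\Pc$ has an element $P$.

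Write $P\circ f=\prod_jQ_j^{k_j}$ and $k=\sum_jk_j$. By Lemmas~\ref{lem:winding} and~\ref{lem:dep}, each $Q_j$ is an affine function of $P$, and each $\tilde Q_j$ is an affine function of $\tilde P$. Hence
\[
 P\circ f=\phi\circ P,\qquad \tilde P\circ g=\psi\circ\tilde P,\qquad \deg\phi=\deg\psi=k.
\]
We also have $\lambda_2(f)=\lambda_2(g)$, this number being the cardinality of the fibers over a dense open set. By \ref{block:facts}\ref{it:DN}, the two maps have the same dynamical degree $\lambda$. It remains to decide between the two alternatives in \ref{block:facts}\ref{it:FJ}.

Let $\lambda>1$, and assume that $\deg f^n\asymp n\lambda^n$. In suitable polynomial coordinates, $Jf=p'(x)\,\partial_yq(x,y)$ with $\deg p=\deg_yq\geq2$. Then $Jf$ has a factor $x-c$ and an irreducible factor which involves $y$. These are algebraically independent elements of $\Pc$, a contradiction. Thus $\deg f^n\asymp\lambda^n$, and the same holds for $g$.

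Let $\lambda=1$. Then $\lambda_2(f)=1$, so $f$ is birational, and $Jf$ is not constant by \ref{block:facts}\ref{it:Kel}. The Jacobian of $f^n$ is the product of the $n$ non-constant polynomials $Jf\circ f^i$, $0\leq i<n$, and so $\deg f^n$ is unbounded. Thus $\deg f^n\asymp n$, and the same holds for $g$.
\end{proof}

\section{General case: non-exceptional conjugacies}\label{s:nonexc}

In the remaining case, two independent elements of $\Pc$ take the place of coordinates. We first check that they suffice to measure degrees up to a bounded factor.

\begin{lem}\label{lem:measure}
Let $P_1,P_2$ be algebraically independent irreducible polynomials. There is a constant $A$ such that:
\begin{enumerate}[label=(\alph*)]
\item\label{it:maps} $\deg F\leq A\max_i\deg(P_i\circ F)$ for every dominant polynomial self-map $F$ of $\C^2$;
\item\label{it:curves} $\deg Q\leq A\left(\langle P_1,Q\rangle+\langle P_2,Q\rangle\right)$ for every irreducible polynomial $Q$, with finitely many exceptions up to scalars.
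\end{enumerate}
\end{lem}

\begin{proof}
Let $s$ be one of the coordinates $x,y$. It is algebraic over $\C(P_1,P_2)$, so it satisfies an equation
\begin{equation}\label{eq:alg}
 B_Ns^N+B_{N-1}s^{N-1}+\cdots+B_0=0,\qquad N\geq1,\quad B_N\neq0,
\end{equation}
where the $B_j$ are polynomials in $P_1,P_2$, of degree at most $\delta$ in these two variables.

Compose \eqref{eq:alg} with $F$. Since $F$ is dominant, $B_N\circ F\neq0$, and comparing degrees gives
\[
 N\deg(s\circ F)\leq(N-1)\deg(s\circ F)+\delta\max_i\deg(P_i\circ F).
\]
This proves \ref{it:maps}.

For \ref{it:curves}, exclude the factors of $B_N$, for both choices of $s$, and restrict \eqref{eq:alg} to the compact Riemann surface of $\{Q=0\}$. Fix a point of this surface, and write $\nu=\max(0,-\operatorname{ord})$ for the order of pole there. We claim that
\[
 \nu(B_Ns)\leq\max_j\nu(B_j)\leq\delta\left(\nu(P_1)+\nu(P_2)\right).
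\]
The second inequality is clear, and so is the first if $s$ has no pole at the point. If $s$ has a pole, the first follows from $B_Ns=-\sum_{j<N}B_js^{j+1-N}$. Summing over all points, we find that both $B_Ns$ and $B_N$ have degree at most $\delta(\langle P_1,Q\rangle+\langle P_2,Q\rangle)$ as meromorphic functions. Their quotient $s$ has at most twice this degree. Finally, $\deg Q$ is the degree of a generic linear form on the curve, which is at most $\langle x,Q\rangle+\langle y,Q\rangle$.
\end{proof}

\begin{lem}\label{lem:nonexc}
If $h$ is non-exceptional, then $\deg f^n\asymp\deg g^n$.
\end{lem}

\begin{proof}
Fix algebraically independent $P_1,P_2\in\Pc$, and let $D=\max_i\deg\tilde P_i$. For $Q\in\Pc$, Lemma~\ref{lem:winding}\ref{it:pairing} and B\'ezout's theorem give
\[
 \langle P_i,Q\rangle=\langle\tilde P_i,\tilde Q\rangle\leq D\deg\tilde Q.
\]
By Lemma~\ref{lem:measure}\ref{it:curves}, there is then a constant $A'$ with $\deg Q\leq A'\deg\tilde Q$ for all $Q\in\Pc$, the finitely many exceptions being absorbed by enlarging $A'$. We apply this to the factors of $P_i\circ f^n$, which correspond to those of $\tilde P_i\circ g^n$ with the same multiplicities by Lemma~\ref{lem:winding}\ref{it:factor}. Together with Lemma~\ref{lem:measure}\ref{it:maps}, this yields
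\[
 \deg f^n\leq A\max_i\deg(P_i\circ f^n)\leq AA'\max_i\deg(\tilde P_i\circ g^n)\leq AA'D\deg g^n.
\]
The conjugacy $h^{-1}$ is also non-exceptional, which gives the opposite inequality.
\end{proof}

\begin{ex}\label{ex:three}
Let $H$ be a H\'enon map of degree $d$, and consider the automorphism $F(z,w)=(H(z),w+1)$ of $\C^2\times\C$, for which $\deg F^n=d^n$. Scaling the polynomial $p$ to zero joins $H$ to a linear automorphism, so there is a path of automorphisms $H_t$, $0\leq t\leq1$, from the identity to $H$. Extend it to $t\in\R$ by $H_{t+1}=H\circ H_t$. Then
\[
 \Theta(z,w)=\left(H_{\operatorname{Re}w}(z),w\right)
\]
is a homeomorphism of $\C^3$ with $\Theta(z,w+1)=F(\Theta(z,w))$. Thus $F$ is topologically conjugate to a translation, and the dynamical degree is not a topological invariant of polynomial automorphisms of $\C^3$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Bac} F.~Bacher, \emph{H\'enon maps with biholomorphic Kato surfaces}, arXiv:2410.19547.

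\bibitem{BFJ} S.~Boucksom, C.~Favre and M.~Jonsson, \emph{Degree growth of meromorphic surface maps}, Duke Math. J. 141 (2008), 519--538.

\bibitem{BF} G.~T.~Buzzard and J.~E.~Forn{\ae}ss, \emph{Compositional roots of H\'enon maps}, in: Geometric complex analysis (Hayama, 1995), World Scientific, 1996, 67--73.

\bibitem{BJ} G.~T.~Buzzard and A.~Jenkins, \emph{Holomorphic motions and structural stability for polynomial automorphisms of $\C^2$}, Indiana Univ. Math. J. 57 (2008), 277--308.

\bibitem{CD} S.~Cantat and R.~Dujardin, \emph{Holomorphically conjugate polynomial automorphisms of $\C^2$ are polynomially conjugate}, arXiv:2403.19621.

\bibitem{DN} T.-C.~Dinh and V.-A.~Nguy\^en, \emph{Comparison of dynamical degrees for semi-conjugate meromorphic maps}, Comment. Math. Helv. 86 (2011), 817--840.

\bibitem{FJ} C.~Favre and M.~Jonsson, \emph{Dynamical compactifications of $\C^2$}, Ann. of Math. 173 (2011), 211--249.

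\bibitem{FM} S.~Friedland and J.~Milnor, \emph{Dynamical properties of plane polynomial automorphisms}, Ergodic Theory Dynam. Systems 9 (1989), 67--99.

\bibitem{Gue} V.~Guedj, \emph{Ergodic properties of rational mappings with large topological degree}, Ann. of Math. 161 (2005), 1589--1607.

\bibitem{HO} J.~H.~Hubbard and R.~W.~Oberste-Vorth, \emph{H\'enon mappings in the complex domain I: the global topology of dynamical space}, Publ. Math. IH\'ES 79 (1994), 5--46.

\bibitem{HPV} J.~H.~Hubbard, P.~Papadopol and V.~Veselov, \emph{A compactification of H\'enon mappings in $\C^2$ as dynamical systems}, Acta Math. 184 (2000), 203--270; arXiv:math/9709227.

\bibitem{JS} W.~Jaco and P.~B.~Shalen, \emph{Seifert fibered spaces in 3-manifolds}, Mem. Amer. Math. Soc. 21 (1979), no.~220.

\bibitem{Jel} Z.~Jelonek, \emph{The set of points at which a polynomial map is not proper}, Ann. Polon. Math. 58 (1993), 259--266.

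\bibitem{JY} T.~Jiang and S.~S.-T.~Yau, \emph{Intersection lattices and topological structures of complements of arrangements in $\mathbb{CP}^2$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 26 (1998), 357--381.

\bibitem{Kel} O.-H.~Keller, \emph{Ganze Cremona-Transformationen}, Monatsh. Math. Phys. 47 (1939), 299--306.

\bibitem{Neu} W.~D.~Neumann, \emph{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. 268 (1981), 299--344.

\bibitem{Sco} P.~Scott, \emph{The geometries of 3-manifolds}, Bull. London Math. Soc. 15 (1983), 401--487.

\bibitem{Ser} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{Smi} J.~Smillie, \emph{The entropy of polynomial diffeomorphisms of $\C^2$}, Ergodic Theory Dynam. Systems 10 (1990), 823--827.

\bibitem{Wal} F.~Waldhausen, \emph{Eine Klasse von 3-dimensionalen Mannigfaltigkeiten I, II}, Invent. Math. 3 (1967), 308--333, and 4 (1967), 87--117.

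\end{thebibliography}

\end{document}
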